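# FERMIONIC HIGGS DECAYS BEYOND TWO LOOPS AND THE PERTURBATIVE UPPER BOUND ON $M_H$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We extend the heavy-Higgs corrections to fermionic Higgs decays beyond two loops. For the width defined by the area under the line shape, we obtain the complete three-loop ${\rm O}(G_F^3M_H^6)$ correction in closed form. In the scale-independent part of this area, the three-loop term overtakes the two-loop term at $M_H=616$ GeV. The same test, applied to the on-shell width at two loops, gives 1114 GeV. For the on-shell leptonic width, we derive a formula for the ${\rm O}(G_F^2M_H^2m_t^2)$ correction that holds to all orders in $\alpha_s$, and we evaluate it through four loops. The ${\rm O}(G_F^3M_H^6)$ term of the on-shell width itself remains unknown.

---

How heavy can an elementary Higgs boson be before its interactions cease to be calculable? In the Standard Model (SM), the relevant expansion parameter is $\hat\lambda=M_H^2/(32\pi^2v^2)$, where $v=(\sqrt2G_F)^{-1/2}=246.22$ GeV. The observed boson, at 125 GeV, is safely perturbative. The heavy-Higgs limit nevertheless remains the simplest place to test the perturbativity criteria that are applied to scalar sectors.

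Tree-level unitarity limits $M_H$ to about 1 TeV [1], and lattice studies give cutoff-dependent limits of roughly 600–700 GeV [2]. Durand, Kniehl, and Riesselmann [3] proposed a test that needs no cutoff: find the mass at which a term in the series for $\Gamma(H\to f\bar f)$ becomes as large as its predecessor. The on-shell width is its Born value $\Gamma_B$ times a ratio of Higgs and Goldstone wave-function renormalizations,

$$
K=\frac{Z_H}{Z_w}=1+(13-2\pi\sqrt3)\hat\lambda-32.657\,\hat\lambda^2+\dots \tag{1}
$$

We quote the corrected two-loop coefficient [4], which is known analytically [5]. It replaces the 400 GeV of the preprint [3] by 1114 GeV. Decays into vector bosons give 930 GeV by the same test [6]. An analysis of scale dependence gives about 700 GeV for decays, and lower, energy-dependent limits for scattering [7].

This letter has two results. The first, Eq. (9), is the three-loop correction to the fermionic width when that width is defined by the area under the line shape. With the test of [3], it gives $M_H<616$ GeV. The second, Eqs. (15), (19), and (21), concerns $K$ itself. It supplies the leading top-quark modification of Eq. (1), including three- and four-loop terms.

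At two loops, much more than Eq. (1) is now known: the heavy-Higgs line shape [8], the ${\rm O}(G_F^2m_t^4)$ term [9], and the complete electroweak correction to $H\to b\bar b$ [10]. To our knowledge, the electroweak corrections to the fermionic widths available beyond two loops are of first order in $G_F$; see, e.g., [11]. Our main external input is Martin's three-loop calculation of $G_F$ [12]. We connect it to Higgs decay through a finite-energy sum rule, a method taken from QCD [13].

We neglect the electroweak gauge couplings, as in [3], and work to lowest order in the Yukawa coupling of $f$. We first omit the top quark too. What remains is the O(4) model with potential $\frac12m^2\phi^2+\frac14\bar\lambda(\phi^2)^2$, which we renormalize in the $\overline{\rm MS}$ scheme at the scale $\mu$. Put

$$
a=\frac{\bar\lambda}{16\pi^2},\qquad \Sigma=\langle\phi_0\rangle,\qquad h=2\bar\lambda\Sigma^2,\qquad Z=\frac{\Sigma^2}{v^2}.
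$$

The mass $M_H$ is the on-shell mass of [3]. The fermion couples to $\phi_0$ with strength $m_f/\Sigma$.

Let $D(s)$ be the connected $\phi_0$ propagator, equal to $1/(s-M_H^2)$ at tree level, and let $\rho$ be the spectral function of $D/Z$. The spin-averaged cross section for lepton-pair annihilation through the scalar channel is $\sigma=\pi m_f^2\rho/(2v^2)$. The usual area formula for a partial width then reads

$$
\frac{M_H}{4\pi^2}\int_0^{s_0}ds\,\sigma(s)=\Gamma_B\,W(s_0),\qquad
W(s_0)=\int_0^{s_0}ds\,\rho(s)=\frac1Z\oint_{|s|=s_0}\frac{ds}{2\pi i}\,D(s). \tag{2}
$$

The factor $W$ differs from $K$ already at one loop, because it includes the continuum under the peak. It requires no separation of a broad resonance from its background.

For $s_0\gg M_H^2$, the circle in Eq. (2) avoids the resonance and all thresholds of a given loop order, so we may use the large-momentum expansion [14]. The symmetry $\phi\to-\phi$ excludes operators of dimension one. Hence

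$$
D(s)=\frac{{\cal C}(a,L)}{s}+{\rm O}\!\left(\frac{M_H^2}{s^2}\right),\qquad L=\ln\frac{-s}{\mu^2},
$$

where ${\cal C}/s$ is the propagator of the massless symmetric theory. Here and below, power remainders are understood up to logarithms.

Through three loops, only two massless graphs survive: the sunset, and the graph in which one line closes a chain of two bubbles. Their O($N$) weights are $2(N+2)$ and $2(N+2)(N+8)$. In $4-2\epsilon$ dimensions, the bare coefficient for $N=4$ is

$$
\frac1{{\cal C}_0}=1-12a_0^2\,G(1,1)G(1,\epsilon)\,e^{-2\epsilon L}+144a_0^3\,G(1,1)^2G(1,2\epsilon)\,e^{-3\epsilon L}, \tag{3}
$$

where

$$
G(\alpha,\beta)=\frac{\Gamma(2-\epsilon-\alpha)\,\Gamma(2-\epsilon-\beta)\,\Gamma(\alpha+\beta-2+\epsilon)}{\Gamma(\alpha)\,\Gamma(\beta)\,\Gamma(4-2\epsilon-\alpha-\beta)}.
$$

We absorb the common factor $e^{-\gamma_E\epsilon}(1-\pi^2\epsilon^2/12)$ of each loop into $\mu$. Up to relative order $\epsilon^3$, the two products of $G$ functions are then

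$$
\frac{-1}{4\epsilon(1-2\epsilon)(1-\frac32\epsilon)(1-3\epsilon)}
\qquad\text{and}\qquad
\frac{-1}{3\epsilon^2(1-2\epsilon)^3(1-4\epsilon)}.
$$

With $a_0=a(1+12a/\epsilon)$, Eq. (3) at $L=0$ becomes

$$
1+a^2\left(\frac3\epsilon+\frac{39}2\right)+a^3\left(\frac{24}{\epsilon^2}-\frac{12}\epsilon-1002\right).
$$

The poles are exactly those removed by the known field counterterms, Eqs. (2.6), (2.8), and (2.9) of [12]. Restoring $L$ and inverting, we have

$$
{\cal C}=1+\left(6L-\tfrac{39}2\right)a^2+\left(72L^2-504L+1002\right)a^3. \tag{4}
$$

We now set $\mu=M_H$ and $\ell=\ln(s_0/M_H^2)$. On the circle, $L=\ell+i\theta$ with $|\theta|<\pi$. The contour integral therefore replaces $L$ by $\ell$, and $L^2$ by $\ell^2-\pi^2/3$.

Reference [12] writes $\sqrt2G_F=(1+\Delta\tilde r)/\Sigma^2$, so that $Z=1+\Delta\tilde r$. Let $L_h=\ln(h/\mu^2)$ and $C={\rm Cl}_2(\pi/3)=1.0149416$. The scalar parts of Eqs. (3.1), (3.2), and (3.10) of [12], in which ${\rm Ls}_2=2C/3$, state that

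$$
Z=1-a+(z_2-6L_h)a^2+\left[z_3+(42+24z_2)L_h-72L_h^2\right]a^3, \tag{5}
$$

with

$$
\begin{aligned}
z_2&=\tfrac{49}2-\tfrac13\pi^2-12\sqrt3\,C=0.11497,\\
z_3&=-\tfrac{2809}2+\tfrac{517}9\pi^2-\tfrac{712}3\zeta_3-\tfrac{16}9\sqrt3\,\pi^3+276\sqrt3\,C+X=46.881,\\
X&=\tfrac{617}{45}\pi^4-48C^2-64(\ln^22-\pi^2)\ln^22-1536\,{\rm Li}_4(\tfrac12)=780.001.
\end{aligned} \tag{6}
$$

Because $W=1$ at tree level, we need the relation between $a$ and $M_H$ only to two loops. This is why no three-loop on-shell integral enters. The relation is $a=\hat\lambda(1+r_1\hat\lambda+r_2\hat\lambda^2)$, with

$$
\begin{aligned}
r_1&=25-3\pi\sqrt3=8.6758,\\
r_2&=75+\tfrac{262}3\pi^2-225\pi\sqrt3+216\sqrt3\,C+156\pi C-252\zeta_3=286.837.
\end{aligned} \tag{7}
$$

These are the finite parts of the bare coupling ratio $M_{H,0}^2/(M_H^2Z_w)$. They follow from Eqs. (2.5), (4.2), and (4.4) of [5], with the one-loop counterterms truncated at order $\epsilon^0$ as prescribed there. They agree with the numerical values in Eq. (3.4) of [7].

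Since $h/M_H^2=Za/\hat\lambda$, we have $L_h=(r_1-1)\hat\lambda+{\rm O}(\hat\lambda^2)$. Thus

$$
\begin{aligned}
Z&=1-\hat\lambda+(z_2-r_1)\hat\lambda^2+\left[z_3+2r_1z_2-6(r_1-1)-r_2\right]\hat\lambda^3,\\
Z^{-1}&=1+\hat\lambda+9.5608\,\hat\lambda^2+302.137\,\hat\lambda^3.
\end{aligned} \tag{8}
$$

Multiplying by the contour average of Eq. (4), we obtain our first result:

$$
W(s_0)=1+\hat\lambda+(6\ell+w_2)\hat\lambda^2+\left[72\ell^2-(198+36\pi\sqrt3)\ell+w_3\right]\hat\lambda^3+{\rm O}\!\left(\hat\lambda^4,\hat\lambda\frac{M_H^2}{s_0}\right), \tag{9}
$$

where

$$
\begin{aligned}
w_2&=-18+\tfrac13\pi^2-3\pi\sqrt3+12\sqrt3\,C=-9.9392,\\
w_3&=408+\tfrac{209}9\pi^2+15\pi\sqrt3+564\sqrt3\,C-60\pi C-\tfrac{44}3\zeta_3-\tfrac29\sqrt3\,\pi^3-X=709.41.
\end{aligned}
$$

The one-loop term can be checked directly against Eq. (1). To that order,

$$
\rho=K\,\delta(s-M_H^2)+\hat\lambda M_H^2\,\frac{3+9\sqrt{1-4M_H^2/s}\;\theta(s-4M_H^2)}{(s-M_H^2)^2},
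$$

where the double pole is integrated as a finite part. The peak, the Goldstone pairs, and the Higgs pairs contribute $13-2\pi\sqrt3$, $-3$, and $2\pi\sqrt3-9$ to the coefficient of $\hat\lambda$. Their sum is 1, as in Eq. (9), and the leading power correction is $-12\hat\lambda M_H^2/s_0$. At two loops, Eq. (8) reproduces the finite part of $Z_w$ found independently in [5]. We have not recomputed $z_3$.

We turn to the bound on $M_H$. If $\xi=6\ell+w_2$ is the two-loop coefficient in Eq. (9), the three-loop coefficient is $2\xi^2-25.89\xi+254.5$. This is never less than $19.2|\xi|$. At leading power, the terms therefore stop decreasing below $M_H=1$ TeV for every choice of $s_0$.

The dependence on $s_0$ can be removed altogether, by the construction used for the renormalization-group-invariant quark mass. The O(4) renormalization-group functions are [15]

$$
\begin{aligned}
\beta&=\frac{da}{d\ln\mu^2}=12a^2-156a^3+(3588+2016\zeta_3)a^4+\dots,\\
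\gamma&=-\frac{d\ln Z}{d\ln\mu^2}=6a^2-36a^3+1170a^4+\dots
\end{aligned}
$$

They reproduce all the logarithms in Eqs. (4) and (5). Define

$$
E(a)=\int_0^a\frac\gamma\beta\,da'=\frac a2+\frac74a^2-\left(\frac{13}6+28\zeta_3\right)a^3+\dots,\qquad \hat K=\frac{e^{-E(a)}}{Z}. \tag{10}
$$

Then $\hat K$ does not depend on $\mu$. Choosing $\mu^2=s_0$ in Eq. (2) shows that, at leading power, $W(s_0)=\hat K\,F(a(s_0))$. Here $F$ is a series of the massless theory, with $F(0)=1$. The coupling $a(s_0)$ can be eliminated in favour of the slope $d\ln W/d\ln s_0=6a^2+\dots$. Thus $\hat K$ is fixed by the area and its slope, and does not depend on the subtraction scheme. Equations (7), (8), and (10) give

$$
\hat K=1+\tfrac12\hat\lambda+3.0979\,\hat\lambda^2+156.46\,\hat\lambda^3+{\rm O}(\hat\lambda^4). \tag{11}
$$

The three-loop term equals the two-loop term at $\hat\lambda=0.01980$. The test of [3] therefore requires

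$$
M_H<616\ {\rm GeV}. \tag{12}
$$

No cutoff or scattering energy enters this value, and it lies below the earlier limits from decays.

Like those limits, Eq. (12) is a diagnostic of a series and does not exclude a heavier boson. It depends on the observable and on the expansion parameter. In terms of $a$ at $\mu=M_H$, one has $\hat K=1+a/2-1.240a^2+34.55a^3$, and the crossing moves to about 700 GeV. The corrections at 616 GeV are also small: 0.99%, 0.12%, and 0.12%. What the test detects is that the third order no longer improves on the second.

We now return to the on-shell factor $K$ and include the top quark, taking $f$ to be a lepton. The ratio $Z_H/Z_w$ is still the whole correction, provided $w$ is the charged Goldstone boson. Put

$$
\kappa=\frac{3m_t^2}{8\pi^2v^2},\qquad \ell_t=\ln\frac{M_H^2}{m_t^2},\qquad a_s=\frac{\alpha_s}\pi,
$$

with $m_t$ and $\alpha_s$ defined in the six-flavour $\overline{\rm MS}$ scheme at $\mu=M_H$. We seek all terms of order $\hat\lambda\kappa a_s^n$ for $m_t\ll M_H$.

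Top loops with three or four scalar legs change the scalar vertices by relative amounts $y_t^4/\bar\lambda\propto\kappa m_t^2/M_H^2$. Graphs in which gluons join two top loops with one scalar leg each need two mass insertions, and are equally suppressed. Only two-point insertions remain. The integrals below converge in the infrared, and loop momenta of order $m_t$ contribute only at relative order $m_t^2/M_H^2$.

Inside the scalar loops, the sole effect of the top quark is therefore to multiply each Euclidean kinetic term $k^2$ by $1+\varphi$. Here $\varphi=-\kappa\,\Pi^{SS}/(6k^2)$, and $\Pi^{SS}$ is the massless scalar correlator of QCD, given in Eq. (9) of [16]. With $x=k^2/M_H^2$, and $L=\ln x$ from now on,

$$
\frac\varphi\kappa=2-L+a_s\left(6.1084-\tfrac{17}3L+L^2\right)+a_s^2\left(41.4118-40.1251L+14L^2-\tfrac54L^3\right). \tag{13}
$$

Let $\varphi_H$ and $\varphi_w$ be the direct top-loop contributions to $1/Z_H$ and $1/Z_w$. The first is ${\rm Re}\,d(x\varphi)/dx$ at $x=-1$. The second is taken at zero momentum, where $m_t$ must be kept. By the Ward identity $Z_w=Z$, it is minus the part of $\Delta\tilde r$ of order $y_t^2\alpha_s^n$, given in Eqs. (3.1)–(3.6) of [12]. Explicitly,

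$$
\begin{aligned}
\varphi_H/\kappa&=1-9.4278\,a_s-99.877\,a_s^2,\\
\varphi_w/\kappa&=\ell_t+\tfrac12+a_s\left(\ell_t^2+\tfrac23\ell_t-0.0133\right)+a_s^2\left(\tfrac54\ell_t^3+\tfrac{21}8\ell_t^2-1.0398\,\ell_t+0.5346\right).
\end{aligned} \tag{14}
$$

Write $b_{ij}(p^2)=\pi^{-2}\int d^4k\,S_i(k)S_j(k+p)$ for the bubble of two dressed Euclidean propagators. The bubbles add

$$
-\frac{h^2}{16\pi^2\Sigma^2}\,b_{Hw}\qquad\text{and}\qquad-\frac{h^2}{32\pi^2\Sigma^2}\,(3b_{ww}+9b_{HH})
$$

to the inverse propagators of $w$ and $H$, respectively. In these terms we may put $\Sigma^2=v^2(1-\varphi_w)$ and $h=M_H^2(1+\varphi_0)$, where $\varphi_0={\rm Re}\,\varphi$ at $x=-1$. Extracting $1+\varphi_0$ from both propagators cancels it against $h^2$ and leaves the insertion $\varphi-\varphi_0$. The direct terms acquire a factor $v^2/\Sigma^2=1+\hat\lambda$ from $y_t^2=2m_t^2/\Sigma^2$. Hence

$$
\frac1{Z_i}=1+(1+\hat\lambda)\varphi_i+\hat\lambda\left[(1+\varphi_w)a_i+\Delta_i\right],\qquad i=w,H.
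$$

Here $a_w=1$ and $a_H=2\pi\sqrt3-12$ are the one-loop coefficients of [3], and $\Delta_i$ is linear in $\varphi-\varphi_0$. Forming the ratio, we find that the part of $K$ linear in $\kappa$ is, through first order in $\hat\lambda$,

$$
\delta K=(\varphi_w-\varphi_H)\left[1+(26-4\pi\sqrt3)\hat\lambda\right]+\hat\lambda\,(\Delta_w-\Delta_H). \tag{15}
$$

At each order in $a_s$, $\varphi$ is a polynomial in $L$. As in renormalon calculations [17], it suffices to insert $x^u$ and differentiate at $u=0$. In units $M_H=1$, the propagators change by $\delta S_w=-x^{u-1}$ and $\delta S_H=-x^{u+1}/(1+x)^2$.

For the Goldstone boson, $b_{Hw}'(0)=-\frac12\int_0^\infty dx\,x^2S_H'S_w'$. The variation of $S_H$ gives a total derivative, since $x^2S_w'=-1$. After an integration by parts, the variation of $S_w$ gives

$$
\Delta_w(u)=-2\int_0^\infty\frac{x^u\,dx}{(1+x)^3}=-(1-u)\frac{\pi u}{\sin\pi u}. \tag{16}
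$$

This can be checked independently. In $\overline{\rm MS}$ parameters, it implies that $Z$ contains the two-loop term $a\kappa\,[4-2\ln(m_t^2/\mu^2)-L_h]$. Expanding Eq. (3.2) of [12] for $h\gg m_t^2$ gives precisely this term.

For the Higgs boson, $G(1,1-u)=-1/[u(1+u)]$ at $\epsilon=0$ gives $\delta b_{ww}'=2(p^2)^{u-1}/(1+u)$. In $b_{HH}$, the angular average of the unmodified propagator is

$$
\frac{2}{A+\sqrt{A^2-4xp^2}},\qquad A=x+p^2+1.
$$

We differentiate this at $p^2=-1$ and substitute $x=(1-y)^2/y$. The derivative times the measure $x\,dx$ becomes $-(1-y)\,dy$, with $0<y<1$. Writing $q=1-y+y^2$, we obtain

$$
\Delta_H(u)=\frac{6\cos\pi u}{1+u}-18\int_0^1dy\,\frac{y(1-y)^3}{q^2}\,x^u. \tag{17}
$$

To remove the double denominator, let $U=-y(1-y)(2-y)/q$. Then

$$
\frac{y(1-y)^3}{q^2}=-\frac43+\frac{y+\frac23}q-\frac{U'}3,\qquad U\,\frac{d\ln x}{dy}=\frac3q-1.
$$

Integrating by parts leaves three integrals. With $c=\Gamma(1+2u)\Gamma(1-u)/\Gamma(1+u)$, they are

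$$
\begin{aligned}
I_0&=\int_0^1dy\,x^u=\frac c{1+u},\\
I_1&=\int_0^1dy\,\frac{x^u}q=\frac1{\sqrt3}\left[\frac\pi{\cos\pi u}-c\int_0^{\pi/3}d\theta\left(2\sin\frac\theta2\right)^{-2u}\right],\\
I_2&=\int_0^1dy\,\frac{(2y-1)x^u}q=\frac\pi{\sin\pi u}-\frac cu.
\end{aligned} \tag{18}
$$

The first is a beta integral. For the other two, take $-\frac12<u<0$ and continue analytically afterwards. With $r=\sqrt{x(x+4)}$, the measure $dy/q$ becomes $dx/[r(1+x)]$, and $2y-1=1+x-r$. Thus $I_2$ is a difference of two beta integrals. In $I_1$, replace $1+x$ by $\tau+x$. An integration by parts gives

$$
\frac d{d\tau}\left[\tau^{1/2-u}(4-\tau)^{1/2}I_1\right]=-c\,\tau^{-1/2-u}(4-\tau)^{-1/2}.
$$

The bracket tends to $\pi/\cos\pi u$ as $\tau\to0$. Integrating up to $\tau=1$, with $\tau=4\sin^2(\theta/2)$, proves the stated form. Representations of this kind are familiar from [18].

Collecting terms, the generating function $\Delta=\Delta_w-\Delta_H$ is

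$$
\Delta(u)=-(1-u)\frac{\pi u}{\sin\pi u}-\frac{6\cos\pi u}{1+u}-6(4+u)I_0+(21+18u)I_1+9I_2. \tag{19}
$$

Let $\Delta_j$ be its $j$th derivative at $u=0$. To any order in $\alpha_s$, the last term of Eq. (15) follows from $\varphi$ by the replacement

$$
L^j\to\Delta_j-\Delta_0\,{\rm Re}\,(i\pi)^j.
$$

For $j=1,2,3$, the integrals $\int_0^{\pi/3}\ln^j[2\sin(\theta/2)]\,d\theta$ equal $-C$, $\frac7{108}\pi^3$, and $-\frac12\pi\zeta_3-\frac92C_4$, where $C_4={\rm Cl}_4(\pi/3)=0.9158469$ [18]. Therefore

$$
\begin{aligned}
\Delta_0&=-31+\tfrac{14}3\pi\sqrt3=-5.6068,\\
\Delta_1&=25+4\pi\sqrt3-14\sqrt3\,C-\tfrac32\pi^2=7.3502,\\
\Delta_2&=-48-\tfrac{31}3\pi^2-24\sqrt3\,C+36\zeta_3+\tfrac{98}{27}\sqrt3\,\pi^3=46.025,\\
\Delta_3&=144+19\pi^2+288\zeta_3+\tfrac{28}3\sqrt3\,\pi^3-\tfrac{87}{20}\pi^4-28\sqrt3\,\pi^2C-252\sqrt3\,C_4=-130.321.
\end{aligned} \tag{20}
$$

Inserting Eqs. (13), (14), and (20) into Eq. (15), we obtain our second result:

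$$
\begin{aligned}
\delta K=\varphi_w-\varphi_H+\hat\lambda\kappa\Big\{&(26-4\pi\sqrt3)\ell_t-38-2\pi\sqrt3+14\sqrt3\,C+\tfrac32\pi^2\\
&+a_s\left(4.234\,\ell_t^2+2.823\,\ell_t-11.10\right)\\
&+a_s^2\left(5.293\,\ell_t^3+11.115\,\ell_t^2-4.403\,\ell_t+162.8\right)+{\rm O}(a_s^3)\Big\}.
\end{aligned} \tag{21}
$$

The first line in braces equals $4.234\,\ell_t-9.467$. It is a limit of the two-loop renormalization constants of [10], although we have not seen it written out. The second and third lines are three- and four-loop terms, and to our knowledge they are new.

For illustration, take $M_H=700$ GeV, $m_t=147$ GeV, and $\alpha_s=0.092$. The three lines in braces contribute 0.130%, 0.040%, and 0.012% to $K$, against $-2.14\%$ from the two-loop term of Eq. (1). The mixed terms thus cancel less than a tenth of the leading two-loop correction. The omitted ${\rm O}(G_F^2m_t^4)$ terms are formally smaller, but at this mass they may be comparable to the mixed ones.

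In summary, we have obtained the complete ${\rm O}(G_F^3M_H^6)$ correction to the area-defined fermionic width, at leading power in $M_H^2/s_0$. Applied to its scale-independent part, the test of [3] gives $M_H<616$ GeV. For the on-shell leptonic width, we have reduced the ${\rm O}(\alpha_s^nG_F^2M_H^2m_t^2)$ corrections to QCD two-point functions for every $n$, and evaluated them for $n\le2$. We have not obtained the $\hat\lambda^3$ term of Eq. (1), which requires the three-loop Higgs self-energy on the mass shell.
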